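\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\tr}{\operatorname{tr}}

\title[Propagation of chaos with measurable interactions in the noise]{Sharp propagation of chaos for mean field diffusions with measurable interactions in the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

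\begin{abstract}
We prove propagation of chaos at the optimal rate for particles on the torus that interact through their diffusion coefficient. In the first result the diffusion is uniformly elliptic, and the interaction kernels may be arbitrary bounded measurable convolution kernels, of any size. As long as the limiting density is regular, the squared Wasserstein distance and the time integral of the relative entropy between the law of $k$ particles and its limit are $O(k^2/n^2)$. This holds for every exchangeable weak solution of the particle system, and the proof also gives uniqueness for the McKean--Vlasov SDE. The method is a hierarchy of transport costs in which relative entropy is the dissipation.

We then prove the $O(k^2/n^2)$ entropy bound at every fixed time when the diffusion matrix is the average of a square Dini continuous kernel, for instance a H\"older kernel, again with no smallness condition. The square Dini condition is sharp: for any other modulus of continuity, the entropy of two particles can be infinite at a given time for every $n$.
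\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system of $n\ge2$ particles on $\T^d=\R^d/\mathbb Z^d$
\begin{equation}\label{particles}
dX_t^i=\frac1{n-1}\sum_{j\ne i}b(t,X_t^i,X_t^j)\,dt+\sqrt{2A\Big(\frac1{n-1}\sum_{j\ne i}\kappa(t,X_t^i,X_t^j)\Big)}\;dW_t^i,
\end{equation}
driven by independent Brownian motions, and its approximation by the McKean--Vlasov SDE
\begin{equation}\label{mv}
dX_t=\langle\mu_t,b(t,X_t,\cdot)\rangle\,dt+\sqrt{2A\big(\langle\mu_t,\kappa(t,X_t,\cdot)\rangle\big)}\;dW_t,\qquad\mu_t=\Law(X_t).
\end{equation}
The choice $A(z)=z$ averages a diffusion matrix, and $A(z)=\frac12zz^{\top}$ gives McKean's model. If $\kappa$ is the indicator of $\{|x-y|\le R\}$, the diffusivity of a particle is a function of its number of neighbours.

When the noise is constant, Lacker \cite{Lacker} showed that the relative entropy between the law of $k$ particles and its limit is $O(k^2/n^2)$ for every bounded measurable $b$. Han \cite{Han} and Wang \cite{Wang} extended this rate to classes of singular drifts. At the end of \cite{Han}, Han asks about propagation of chaos when the diffusion coefficient depends on the law and the drift is not smooth, and points out that uniqueness for \eqref{mv} is already a difficulty. Girsanov's theorem cannot compare \eqref{particles} with \eqref{mv}, since the two have different quadratic variations. We give three answers.
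\begin{enumerate}
\item The rate $O(k^2/n^2)$ holds for \emph{measurable} interactions in the noise, of any strength. It holds for the squared Wasserstein distance at each time, and for the relative entropy integrated in time (Theorem \ref{main}).
\item If $A(z)=z$ and $\kappa$ is square Dini continuous, the rate holds for the relative entropy at each time (Theorem \ref{fixed}).
\item The rate, the square Dini condition, and the compactness hypothesis of Theorem \ref{main} are all necessary in a precise sense (Theorem \ref{sharp}).
\end{enumerate}
The table compares these results with the closest earlier ones. Here $H$ is relative entropy and $\W$ is the quadratic Wasserstein distance.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
Interaction in the noise & Estimate for $k$ particles & Reference\\ \hline
None & $H=O(k^2/n^2)$ & \cite{Lacker,Han,Wang,AL}\\ \hline
Lipschitz & $\W^2=O(k/n)$ & see \cite{Sznitman}\\ \hline
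$W^{2,\infty}$ and diagonal & $H=O(k/n)$ & \cite{JM}\\ \hline
Bounded divergence, small oscillation & $H=O(k^2/n^2)$ & \cite{GGP}\\ \hline
Square Dini, any size & $H=O(k^2/n^2)$ & Theorem \ref{fixed}\\ \hline
Measurable, any size & $\W^2+\int H\,dt=O(k^2/n^2)$ & Theorem \ref{main}\\ \hline
\end{tabular}
\end{center}

Matrices carry the Hilbert--Schmidt norm, and $(\T^d)^k$ carries the Euclidean distance, without normalization in $k$. We write $P_t^{(n,k)}=\Law(X_t^1,\dots,X_t^k)$. A \emph{solution of the limiting equation} is a weakly continuous curve of probability densities $\rho_t$ satisfying, in the sense of distributions,
\begin{equation}\label{pde}
\partial_t\rho=D^2:(\bar A\rho)-\nabla\cdot(\bar B\rho),
\end{equation}
where $\bar B(t,x)=\langle\rho_t,b(t,x,\cdot)\rangle$, $\bar\kappa(t,x)=\langle\rho_t,\kappa(t,x,\cdot)\rangle$ and $\bar A=A(\bar\kappa)$. We set
$$H_t^k=H\big(P_t^{(n,k)}\mid\rho_t^{\otimes k}\big),\qquad w_t^k=\W^2\big(P_t^{(n,k)},\rho_t^{\otimes k}\big).$$
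Constants $c,C$ may change from line to line. Unless stated otherwise they do not depend on $n$ or $k$.

\subsection{Measurable interactions in the noise}

\begin{Assumption}\label{ass}\leavevmode
\begin{enumerate}
\item The functions $b$ and $\kappa$ are bounded and Borel on $[0,T]\times\T^d\times\T^d$, and $\kappa$ takes values in a compact convex set $\mathcal Z\subset\R^m$. The map $A$ is smooth near $\mathcal Z$, takes values in the symmetric $d\times d$ matrices, and satisfies $A\ge\lambda I$ on $\mathcal Z$ for some $\lambda>0$.
\item As $h\to0$,
\begin{equation}\label{compact}
\varpi(h):=\sup_{t,x}\int_{\T^d}|\kappa(t,x,y+h)-\kappa(t,x,y)|\,dy\longrightarrow0.
\end{equation}
\end{enumerate}
\end{Assumption}

Condition \eqref{compact} says that the functions $\kappa(t,x,\cdot)$ form a relatively compact subset of $L^1$. Since translations are continuous in $L^1$, \emph{it holds for every bounded measurable kernel $\kappa(x-y)$}.

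Under Assumption \ref{ass}, the system \eqref{particles} has weak solutions \cite[Section 2.6]{Krylov}. Uniqueness in law can fail for SDEs with measurable diffusion coefficients \cite{Nad}, and we do not need it. If the initial law is exchangeable, averaging over permutations produces a weak solution with exchangeable law.

\begin{Definition}\label{regular}
A solution of \eqref{pde} is \emph{regular} on $[0,T]$ if $\log\rho_t$ is bounded in $C^2(\T^d)$ and $\bar A(t,\cdot),\bar B(t,\cdot)$ are Lipschitz, uniformly in $t\in[0,T]$.
\end{Definition}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and let $\rho$ be a regular solution on $[0,T]$.
\begin{enumerate}
\item Consider any weak solution of \eqref{particles} with exchangeable law. Suppose that $P_0^{(n,n)}=\rho_0^{\otimes n}$, or more generally that
\begin{equation}\label{initial}
w_0^k\le C_0\frac{k^2}{n^2}\quad(1\le k\le n),\qquad\int\Big(\frac{dP_0^{(n,n)}}{d\rho_0^{\otimes n}}\Big)^2d\rho_0^{\otimes n}\le C_0.
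\end{equation}
Then for all $1\le k\le n$,
\begin{equation}\label{mainbound}
\sup_{t\le T}\W^2\big(P_t^{(n,k)},\rho_t^{\otimes k}\big)+\int_0^TH\big(P_t^{(n,k)}\mid\rho_t^{\otimes k}\big)\,dt\le C\frac{k^2}{n^2}.
\end{equation}
\item Every weak solution of \eqref{particles}, with any initial law, satisfies
$$\sup_{t\le T}w_t^n+\int_0^TH_t^n\,dt\le C(1+w_0^n).$$
\item Every weak solution of \eqref{mv}, with any initial law, satisfies
$$\sup_{t\le T}\W^2(\mu_t,\rho_t)+\int_0^TH(\mu_t\mid\rho_t)\,dt\le C\,\W^2(\mu_0,\rho_0).$$
For the initial law $\rho_0$, equation \eqref{mv} has a strong solution, which is unique pathwise and in law.
\end{enumerate}
The constant $C$ depends only on $d,T,A,\mathcal Z,\|b\|_\infty,\varpi$, the bounds in Definition \ref{regular}, and in (1) on $C_0$.
\end{theorem}

In particular the total variation distance is $O(k/n)$ in $L^2(0,T)$, and the error on $1$-Lipschitz observables of $k$ particles is $O(k/n)$ at every time. The proof is in Section \ref{secmeas}.

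\subsubsection{Main idea of the proof}
The usual entropy method differentiates $H_t^k$ and uses Fisher information as the dissipation. This puts a derivative on $\kappa$. We work one derivative lower: we differentiate $w_t^k$, and show that its dissipation dominates $H_t^k$ with a constant independent of the dimension (Lemma \ref{key}). The error term contains no derivative of the coefficients.

To bound the error we split $\kappa$ into finitely many Fourier modes and a remainder. The remainder is not uniformly small, but its subgaussian constant is small, so the entropy absorbs it. The Fourier modes are controlled by the transport cost and a bound on mutual information. The result is the hierarchy
$$\frac{d}{dt}w_t^k+\lambda H_t^k\le Cw_t^k+\frac{\lambda}{16}\,k\,(H_t^{k+2}-H_t^k)+C\frac{k^2}{n^2}(1+H_t^n).$$
Its coupling constant is small whatever the strength of the interaction.

\subsection{Relative entropy at a fixed time}
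A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{square Dini} if
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty.
\end{equation}

\begin{theorem}\label{fixed}
Let $A(z)=z$, let $\kappa=a$ be bounded, Borel and symmetric with $a\ge\lambda I$, and let $b$ be bounded and Borel. Let $\rho$ solve \eqref{pde} on $[0,T]$. Suppose that the functions $a(t,\cdot,\cdot)$ and $\log\rho_t$, $t\le T$, have a common square Dini modulus of continuity. Then every weak solution of \eqref{particles} with exchangeable law, such that $H_0^k\le C_0k^2/n^2$ for all $k$, satisfies
$$\sup_{t\le T}H\big(P_t^{(n,k)}\mid\rho_t^{\otimes k}\big)\le C\frac{k^2}{n^2},\qquad1\le k\le n.$$
\end{theorem}

The proof is in Section \ref{secfixed}. We smooth the particles by a Gaussian whose variance decreases to zero at the observation time. Lemma \ref{key} supplies the a priori estimate needed to close the argument.

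\subsection{On the limiting equation}
The hypotheses on $\rho$ are checked in Section \ref{secpde}.

\begin{proposition}\label{exist}\leavevmode
\begin{enumerate}
\item Let $b=b(t,x-y)$ and $\kappa=\kappa(x-y)$ satisfy Assumption \ref{ass}(1) on every time interval, and let $\rho_0$ be smooth and positive. There is $T^*\in(0,\infty]$ such that a regular solution exists on $[0,T]$ for all $T<T^*$. One has $T^*=\infty$ in each of the following cases:
\begin{enumerate}
\item $\rho_0\equiv1$;
\item $A(z)=z$ and $\kappa$ is even;
\item $\kappa$ is a finite sum of terms $g1_\Omega$, where $g$ is H\"older and $\Omega\subseteq\T^d$ is a smooth domain.
\end{enumerate}
\item Let $a$ and $b$ be as in Theorem \ref{fixed}, with $a$ H\"older in $(x,y)$ uniformly in $t$. If $\rho_0$ is positive and H\"older, then on every interval $[0,T]$ there is a solution with $\log\rho_t$ uniformly H\"older.
\end{enumerate}
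\end{proposition}

Thus \eqref{mainbound} holds on every finite time interval for all even, bounded, uniformly elliptic, measurable diffusion kernels $a(x-y)$ and all bounded measurable drift kernels $b(t,x-y)$.

\subsection{Optimality}

\begin{theorem}\label{sharp}
Let $d=1$ and $b=0$, and let the initial positions be independent and uniform. In the following examples $\kappa$ depends only on $(t,x-y)$, so that $\rho\equiv1$ is a regular solution.
\begin{enumerate}
\item For $A(z)=z$ and $\kappa=1+\frac12\cos2\pi(x-y)$, both $w_t^k$ and $H_t^k$ are at least $ck^2/n^2$ for $t\in[T/2,T]$, $2\le k\le n$ and $n$ large.
\item Let $\omega$ be a modulus for which \eqref{dini} fails. For $A(z)=z$ there is a kernel with values in $[\frac12,\frac32]$ and spatial modulus of continuity $\omega$, such that $H(P_T^{(n,2)}\mid\Leb)=\infty$ for every $n\ge2$.
\item For every sequence $\varepsilon_n\to0$ there are $A$ and $\kappa$ satisfying Assumption \ref{ass}(1) such that $\int_0^TH(P_t^{(n,2)}\mid\Leb)\,dt\ge\varepsilon_n$ for all large $n$.
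\end{enumerate}
\end{theorem}

The kernels in (2) satisfy Assumption \ref{ass}, so the time integral in \eqref{mainbound} cannot be replaced by a supremum. By (3), no rate survives if \eqref{compact} is dropped. This separates the noise from the drift, for which boundedness is enough. The proofs are in Section \ref{secsharp}.

\subsection{Comparison with earlier work}
The closest result is that of Grass, Guillin and Poquet \cite{GGP}. They prove $H_t^k=O(k^2/n^2)$ for $a=a_1(x)+a_2(x-y)$, when $a_1$ and $a_2$ have bounded divergence and the oscillation of $a_2$ is smaller than the ellipticity constant. For scalar kernels, bounded divergence means Lipschitz continuity. Jiang and Mo \cite{JM} obtain $O(k/n)$ without smallness for diagonal $W^{2,\infty}$ kernels. Chaudru de Raynal and Frikha \cite{CF} obtain an $O(1/n)$ error for the density of one particle under H\"older assumptions. For measurable kernels, weak existence for \eqref{mv} is proved in \cite{MV}, where uniqueness is shown when the noise does not depend on the law. Apart from models with a special structure, such as rank-based diffusions on the line \cite{KS}, we know of no earlier sharp rate for discontinuous interactions in the noise.

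Several ingredients come from other work. The dissipation functional in Lemma \ref{key} is that of Bolley, Gentil and Guillin \cite{BGG}, and Salem \cite{Salem} used it for propagation of chaos. Differentiating a transport cost after conditioning the coefficients of an It\^o process is the method of \cite{AJK}. Our bound on the entropy is the transport argument of \cite{CE2}. Lemma \ref{average} is a simple case of the exponential law of large numbers of \cite{JW}, and the passage from Girsanov's theorem to concentration follows \cite{DGW}.

Entropy hierarchies are due to Lacker \cite{Lacker}, and after integration in time ours resembles the static one in \cite{Gibbs}. Hierarchies containing Fisher information appear in \cite{Wang,GGP}. A different interpolation between diffusions with unequal noise is used in \cite{RW}. Singular transition probabilities for continuous coefficients were found by Fabes and Kenig \cite{FK}, and the square Dini condition is familiar from elliptic measure \cite{FJK}.

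\section{Measurable interaction in the noise}\label{secmeas}

Here we prove Theorem \ref{main}. We use the following standard properties of entropy; see \cite{BLM,Lacker}. The Gibbs inequality is
$$\langle\nu',g\rangle\le H(\nu'\mid\nu)+\log\langle\nu,e^g\rangle.$$
Entropy with respect to a product measure is at least the sum of the entropies of the marginals. For an exchangeable law with $H_t^n<\infty$, the chain rule gives
\begin{equation}\label{chain}
H_t^{k+j}-H_t^k=\E\,H\big(\Law(X_t^{k+1},\dots,X_t^{k+j}\mid X_t^1,\dots,X_t^k)\mid\rho_t^{\otimes j}\big).
\end{equation}
Conditioning on more variables increases the right side, so $k\mapsto H_t^k$ is nondecreasing and convex.

\subsection{Entropy as the dissipation of transport cost}
In the next lemma $(\rho,\bar A,\bar B)$ may be any triple that satisfies \eqref{pde} as a linear equation, with bounded coefficients, $\bar A\ge\lambda I$, and the bounds of Definition \ref{regular}. On $(\T^d)^k$ put
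$$G_t=\rho_t^{\otimes k},\qquad\bar\alpha(t,x)=\operatorname{diag}\big(\bar A(t,x_i)\big)_{i\le k},\qquad\bar\beta(t,x)=\big(\bar B(t,x_i)\big)_{i\le k}.$$
There is $L$, independent of $k$, such that $\bar\alpha$ and $\bar\beta$ are $L$-Lipschitz in $x$ and $-D^2\log G_t\le LI$.

\begin{lemma}\label{key}
Let $dU_t=\beta_t\,dt+\sqrt{2\alpha_t}\,dW_t$ be an It\^o process in $(\T^d)^k$, with $\alpha$ bounded, $\alpha\ge\lambda I$ and $\E\int_0^T|\beta_t|^2dt<\infty$. Put $F_t=\Law(U_t)$, $w_t=\W^2(F_t,G_t)$ and
$$e_t=\E\big|\E[\alpha_t\mid U_t]-\bar\alpha(t,U_t)\big|^2,\qquad\tilde e_t=\E\big|\E[\beta_t\mid U_t]-\bar\beta(t,U_t)\big|^2.$$
There is $C=C(\lambda,L)$ such that for all $\eta\in(0,1]$ and $t\le T$,
\begin{equation}\label{keyineq}
w_t+\lambda\int_0^tH(F_s\mid G_s)\,ds\le w_0+\int_0^t\Big(\frac C\eta w_s+Ce_s+\eta\tilde e_s\Big)ds.
\end{equation}
In particular $\int_0^TH(F_s\mid G_s)\,ds<\infty$.
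\end{lemma}

\begin{proof}
\emph{Step 1: smoothing.} Let $U^\epsilon=U+\epsilon\xi$, where $\xi$ is an independent standard Gaussian vector. Its density $F_t^\epsilon$ is smooth and positive. By It\^o's formula it solves the Fokker--Planck equation with coefficients
$$\alpha^\epsilon(t,x)=\E[\alpha_t\mid U_t^\epsilon=x]\ge\lambda I,\qquad\beta^\epsilon(t,x)=\E[\beta_t\mid U_t^\epsilon=x].$$
These are unchanged if $\alpha_t,\beta_t$ are first replaced by their conditional expectations given $U_t$. Jensen's inequality therefore gives
\begin{equation}\label{molli}
\|\alpha^\epsilon-\bar\alpha\|_{L^2(F_t^\epsilon)}\le\sqrt{e_t}+L\epsilon\sqrt{kd},\qquad\|\beta^\epsilon-\bar\beta\|_{L^2(F_t^\epsilon)}\le\sqrt{\tilde e_t}+L\epsilon\sqrt{kd}.
\end{equation}
The curve $F^\epsilon$ is absolutely continuous in total variation. The curve $G$ is Lipschitz for $\W$, because it solves a continuity equation with bounded velocity. Hence $w_t^\epsilon=\W^2(F_t^\epsilon,G_t)$ is absolutely continuous.

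\emph{Step 2: the derivative.} We use the following theorem \cite{CE1}. Between two positive H\"older densities on a flat torus, the Kantorovich potentials $\varphi,\psi$ for half the squared distance are periodic $C^2$ functions. The optimal map is the diffeomorphism $Sx=x-\nabla\varphi(x)$, its inverse is $y\mapsto y-\nabla\psi(y)$, and $M=DS$ is symmetric and positive definite. Thus
$$D^2\varphi=I-M,\qquad\nabla\psi(Sx)=Sx-x,\qquad D^2\psi(Sx)=I-M(x)^{-1}.$$

Since $C^2$ is separable, at almost every $t$ the two Fokker--Planck equations give the derivatives of $\langle F_s^\epsilon,\phi\rangle$ and $\langle G_s,\phi\rangle$ for all $\phi\in C^2$ simultaneously. Fix such a $t$ at which $w^\epsilon$ is differentiable, and take the potentials from $F_t^\epsilon$ to $G_t$. The function $s\mapsto\frac12w_s^\epsilon-\langle F_s^\epsilon,\varphi\rangle-\langle G_s,\psi\rangle$ is nonnegative and vanishes at $t$. Hence
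\begin{equation}\label{deriv}
\frac12\frac{dw_t^\epsilon}{dt}=\int\Big[\alpha^\epsilon(x):(I-M)+\bar\alpha(Sx):(I-M^{-1})+(x-Sx)\cdot\big(\beta^\epsilon(x)-\bar\beta(Sx)\big)\Big]dF_t^\epsilon.
\end{equation}

For $p,p'\ge\lambda$ and $\sigma>0$, the arithmetic-geometric mean inequality gives
$$p(1-\sigma)+p'(1-\sigma^{-1})+\frac\lambda2(\sigma+\sigma^{-1}-2)\le\Big(\sqrt{p-\tfrac\lambda2}-\sqrt{p'-\tfrac\lambda2}\Big)^2\le\frac{(p-p')^2}{2\lambda}.$$
Apply this in an orthonormal eigenbasis of $M(x)$, with $\sigma$ an eigenvalue and $p,p'$ the corresponding diagonal entries of $\alpha^\epsilon(x),\bar\alpha(Sx)$. Write $\mathcal D=\int\tr(M+M^{-1}-2I)\,dF_t^\epsilon$. Then \eqref{deriv}, the Lipschitz bounds and Young's inequality give
\begin{equation}\label{diss}
\frac{dw_t^\epsilon}{dt}+\lambda\mathcal D\le\frac C\eta w_t^\epsilon+\frac2\lambda\|\alpha^\epsilon-\bar\alpha\|_{L^2(F_t^\epsilon)}^2+\eta\|\beta^\epsilon-\bar\beta\|_{L^2(F_t^\epsilon)}^2.
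\end{equation}

\emph{Step 3: the entropy.} Let $V=-\log G_t$. Since $F_t^\epsilon(x)=G_t(Sx)\det M(x)$,
$$H(F_t^\epsilon\mid G_t)=\int\big[V(x)-V(Sx)+\log\det M\big]dF_t^\epsilon.$$
We have $\log\det M\le\tr(M-I)$ and $V(x)-V(Sx)\le\nabla V(Sx)\cdot(x-Sx)+\frac L2|x-Sx|^2$. Moreover,
$$\int\nabla V(Sx)\cdot(x-Sx)\,dF_t^\epsilon=\int\nabla G_t\cdot\nabla\psi=-\int G_t\,\Delta\psi=\int\tr(M^{-1}-I)\,dF_t^\epsilon.$$
So $H(F_t^\epsilon\mid G_t)\le\mathcal D+\frac L2w_t^\epsilon$. Insert this in \eqref{diss}, integrate in time, and let $\epsilon\to0$. We obtain \eqref{keyineq} from \eqref{molli}, lower semicontinuity of entropy and Fatou's lemma.
\end{proof}

\subsection{Subgaussian estimates}
Call an $\R^m$-valued function $f$ \emph{$\delta$-subgaussian} under $\nu$ if it is centered and each component satisfies $\langle\nu,e^{sf_l}\rangle\le e^{\delta s^2/2}$ for all $s\in\R$. In this case \cite{BLM}, for every probability measure $\nu'$,
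\begin{equation}\label{subg}
|\langle\nu',f\rangle|^2\le2m\delta\,H(\nu'\mid\nu),\qquad\big\langle\nu,e^{|f|^2/(4m\delta)}\big\rangle\le2.
\end{equation}
A centered function bounded by $R$ is $R^2$-subgaussian. If $\langle\nu,e^{|f|^2/\delta}\rangle\le e$, then $f-\langle\nu,f\rangle$ is $C\delta$-subgaussian.

\begin{lemma}\label{split}
For each $\delta\in(0,1)$ one can write
$$\kappa(t,x,y)-\bar\kappa(t,x)=f(t,x,y)+\sum_{l=1}^Jc_l(t,x)\,g_l(t,y).$$
Here $f(t,x,\cdot)$ is $\delta$-subgaussian under $\rho_t$, and $|f|\le4\|\kappa\|_\infty$. Each $g_l(t,\cdot)$ is real, $1$-Lipschitz and centered under $\rho_t$. The number $J$ and the functions $c_l$ are bounded by a constant $C_\delta$.
\end{lemma}

\begin{proof}
Let $\kappa_N$ be the convolution of $\kappa$ in $y$ with the Fej\'er kernel of order $N$. It is a trigonometric polynomial in $y$ with bounded coefficients. Centering it under $\rho_t$ gives the finite sum. Let $f$ be $\kappa-\kappa_N$ centered under $\rho_t$, so that $|f|\le R:=4\|\kappa\|_\infty$.

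By \eqref{compact} and the boundedness of $\rho$, the quantity $v_N=\sup_{t,x}\langle\rho_t,|f(t,x,\cdot)|^2\rangle$ tends to zero as $N\to\infty$. Each component of $f$ satisfies
$$\log\langle\rho_t,e^{sf_l}\rangle\le\min\big\{R|s|,\ \tfrac12v_Ns^2e^{R|s|}\big\}.$$
The first bound is at most $\delta s^2/2$ when $|s|\ge2R/\delta$. For the other values of $s$ so is the second, once $v_Ne^{2R^2/\delta}\le\delta$.
\end{proof}

\begin{lemma}\label{average}
Let $\delta>0$, and let $f(x,\cdot)$ be $\delta$-subgaussian under $\rho_t$ for every $x$. For $k\ge2$ and any probability measure $F$ on $(\T^d)^k$,
$$\int\sum_{i=1}^k\Big|\frac1{k-1}\sum_{j\ne i}f(x_i,x_j)\Big|^2dF\le C\delta\big(1+H(F\mid\rho_t^{\otimes k})\big).$$
For exchangeable particles it follows that $\E\big|\sum_{j=2}^kf(X_t^1,X_t^j)\big|^2\le C\delta k(1+H_t^k)$.
\end{lemma}

\begin{proof}
Under $\rho_t^{\otimes k}$, the $i$-th average $Z_i$ is $\delta/(k-1)$-subgaussian given $x_i$. By convexity,
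$$\exp\Big(\frac{k-1}{4m\delta k}\sum_i|Z_i|^2\Big)\le\frac1k\sum_i\exp\Big(\frac{(k-1)|Z_i|^2}{4m\delta}\Big).$$
The right side has mean at most $2$ by \eqref{subg}. Apply the Gibbs inequality.
\end{proof}

\subsection{A global estimate and concentration}
Let $P$ be the law on path space of a weak solution of \eqref{particles}. We use Girsanov's theorem under a finite entropy condition \cite{Leonard}, which does not require uniqueness for the martingale problem. It states that if $H(Q\mid P)<\infty$, then under $Q$ the canonical process has the same diffusion matrix and an additional adapted drift $u$, with $\E_Q\int_0^T|u_t|^2dt\le CH(Q\mid P)$. Here $C$ depends only on $\sup_{\mathcal Z}|A|$.

\begin{proposition}\label{global}
For every $Q$ with $H(Q\mid P)<\infty$,
$$\sup_{t\le T}\W^2(Q_t,\rho_t^{\otimes n})+\int_0^TH(Q_t\mid\rho_t^{\otimes n})\,dt\le C\big(1+\W^2(Q_0,\rho_0^{\otimes n})+H(Q\mid P)\big).$$
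\end{proposition}

\begin{proof}
Apply Lemma \ref{key} under $Q$ with $k=n$, and write $h_t=H(Q_t\mid\rho_t^{\otimes n})$. Let $g$ be $1$-Lipschitz and $\rho_t$-centered, and let $\Lambda\subseteq\{1,\dots,n\}$. The function
$$S_\Lambda(x)=n^{-1/2}\sum_{j\in\Lambda}g(x_j)$$
is $1$-Lipschitz and has bounded second moment under $\rho_t^{\otimes n}$. Hence
\begin{equation}\label{lip}
\langle Q_t,S_\Lambda^2\rangle\le C+2w_t.
\end{equation}
Since $A$ is Lipschitz, Lemmas \ref{split} and \ref{average} and \eqref{lip} give
$$e_t\le C\delta(1+h_t)+C_\delta(1+w_t),$$
with $C$ independent of $\delta$. Lemma \ref{average} applied to $b-\bar B$ gives $\tilde e_t\le C(1+h_t)+2\E_Q|u_t|^2$. Choose $\delta$ and $\eta$ so small that the total coefficient of $h_s$ on the right of \eqref{keyineq} is at most $\lambda/2$. Since $\int_0^Th_s\,ds<\infty$, this term can be absorbed. Gr\"onwall's lemma finishes the proof.
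\end{proof}

The case $Q=P$ is Theorem \ref{main}(2). Until the end of Section \ref{sechier} we assume exchangeability and \eqref{initial}. Then
\begin{equation}\label{top}
\sup_{t\le T}w_t^n+\int_0^TH_t^n\,dt\le C.
\end{equation}
We write $\E_k$ for conditional expectation given $X_t^1,\dots,X_t^k$.

\begin{lemma}\label{modes}
Let $t\le T$, and let $g$ be $1$-Lipschitz and $\rho_t$-centered. Then $\E\exp(cS_\Lambda(X_t)^2)\le e$ for every $\Lambda$. Moreover, for $k\le n/2$,
$$\E\big|\E_k\,g(X_t^n)\big|^2\le C\frac{k}{n^2}H_t^n+\frac{w_t^k}{k}.$$
\end{lemma}

\begin{proof}
Since $\log\rho_0$ is bounded, $\rho_0$ satisfies a logarithmic Sobolev inequality. Hence $\rho_0^{\otimes n}$ satisfies Talagrand's inequality $\W^2\le CH$ uniformly in $n$ \cite[Chapter 22]{Villani}. By the Gibbs inequality and \eqref{initial},
$$H(Q_0\mid\rho_0^{\otimes n})=H(Q_0\mid P_0)+\Big\langle Q_0,\log\frac{dP_0}{d\rho_0^{\otimes n}}\Big\rangle\le2H(Q\mid P)+\log C_0.$$
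Proposition \ref{global} and \eqref{lip} now give $\E_QS_\Lambda(X_t)^2\le C_1(1+H(Q\mid P))$ for all $Q$. Take $dQ/dP$ proportional to $\exp(S_\Lambda(X_t)^2/C_1)$. Then
$$\log\E\exp\big(S_\Lambda(X_t)^2/C_1\big)=C_1^{-1}\E_QS_\Lambda(X_t)^2-H(Q\mid P)\le1,$$
which is the first claim.

Let $n'=\lfloor n/2\rfloor$ and $Y=(X_t^j)_{j>n'}$, and let $\bar S$ be the average of $g(X_t^j)$ over $j>n'$. By exchangeability, $\E_kg(X_t^n)=\E_k\bar S$. By the first claim, $\bar S-\E\bar S$ is $C/n$-subgaussian under $\Law(Y)$. So \eqref{subg} gives
$$\E|\E_k\bar S-\E\bar S|^2\le\frac Cn\,\mathcal I,$$
where $\mathcal I$ is the mutual information between $(X_t^1,\dots,X_t^k)$ and $Y$.

The first $n'$ indices contain $\lfloor n'/k\rfloor\ge n/(6k)$ disjoint blocks of size $k$. Superadditivity conditionally on $Y$ and the chain rule give
$$\mathcal I\le\E\,H\big(\Law(X_t^1,\dots,X_t^k\mid Y)\mid\rho_t^{\otimes k}\big)\le\frac{6k}nH_t^n.$$
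Finally, $|\E\bar S|^2\le w_t^1\le w_t^k/k$.
\end{proof}

\subsection{The hierarchy}\label{sechier}
For $k>n/4$, estimate \eqref{mainbound} follows from \eqref{top}. Let $k\le n/4$, and apply Lemma \ref{key} to $U=(X^1,\dots,X^k)$. We estimate the errors at a time $t$ with $H_t^n<\infty$, and omit $t$ from the notation. Only constants written $C_\delta$ depend on $\delta$.

Put $Z=\frac1{n-1}\sum_{j\ge2}\kappa(X^1,X^j)-\bar\kappa(X^1)$. Taylor's formula for $A$ at $\bar\kappa(X^1)$ and exchangeability give
$$e_t\le Ck\,\mathcal N(Z),\qquad\mathcal N(Z):=\E|\E_kZ|^2+\E\big(\E_k|Z|^2\big)^2.$$
Use Lemma \ref{split} to write $Z=Z_1+Z_2+Z_3$, where
\begin{gather*}
Z_1=\frac1{n-1}\sum_{j=2}^k\big(\kappa(X^1,X^j)-\bar\kappa(X^1)\big),\qquad Z_2=\sum_l\frac{c_l(X^1)}{n-1}\sum_{j>k}g_l(X^j),\\
Z_3=\frac1{n-1}\sum_{j>k}f(X^1,X^j).
\end{gather*}
Then $\mathcal N(Z)\le C\sum_i\mathcal N(Z_i)$. Since $Z_1$ is bounded, Lemma \ref{average} gives
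$$\mathcal N(Z_1)\le C\E|Z_1|^2\le C\frac{k}{n^2}(1+H^n).$$
The first part of Lemma \ref{modes} gives $\E|Z_2|^4\le C_\delta/n^2$. Together with the second part,
$$\mathcal N(Z_2)\le C_\delta\Big(\frac k{n^2}(1+H^n)+\frac{w^k}k\Big).$$
For $Z_3$, exchangeability gives
$$|\E_kZ_3|\le|\E_kf(X^1,X^{k+1})|,\qquad\E_k|Z_3|^2\le\frac Cn+\big|\E_k[f(X^1,X^{k+1})\cdot f(X^1,X^{k+2})]\big|.$$
The function $(y,y')\mapsto f(x,y)\cdot f(x,y')$ is $C\delta$-subgaussian under $\rho^{\otimes2}$. To see this, integrate first in $y$ and use that $f$ is bounded independently of $\delta$. By \eqref{subg} and \eqref{chain},
$$\mathcal N(Z_3)\le C\delta(H^{k+2}-H^k)+\frac C{n^2}.$$
For the drift we use Lemma \ref{average} on the indices $j\le k$, and \eqref{subg} and \eqref{chain} on the others. This gives
$$\tilde e_t\le Ck(H^{k+1}-H^k)+C\frac{k^2}{n^2}(1+H^n).$$

Take $\eta=\delta$ in \eqref{keyineq}, and fix $\delta$ small. For a constant $K$ we obtain
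$$w_t^k+\lambda\int_0^tH_s^k\,ds\le w_0^k+\int_0^t\Big[Kw_s^k+\frac{\lambda k}{16}(H_s^{k+2}-H_s^k)+K\frac{k^2}{n^2}(1+H_s^n)\Big]ds.$$
Let $v_t$ be the right side minus $\lambda\int_0^tH_s^k\,ds$, so that $w_t^k\le v_t$. Set $h_k=\int_0^Te^{-Ks}H_s^k\,ds$. Differentiating $e^{-Kt}v_t$ and using \eqref{initial} and \eqref{top}, we find
\begin{equation}\label{static}
\max\Big\{\sup_{t\le T}e^{-Kt}w_t^k,\ \lambda h_k\Big\}\le C\frac{k^2}{n^2}+\frac{\lambda k}{16}(h_{k+2}-h_k),\qquad k\le n/4.
\end{equation}

Let $M=\max_{k\le n}h_k/k^2$, and let $k$ attain the maximum. If $k>n/4$, then $M\le C/n^2$ by \eqref{top}. Otherwise
$$h_{k+2}-h_k\le M\big((k+2)^2-k^2\big)\le8Mk,$$
and \eqref{static} gives $\lambda M\le C/n^2+\lambda M/2$. In both cases $M\le C/n^2$, which is the entropy bound in \eqref{mainbound}.

For every $k\le n/4$, convexity now gives $h_{k+2}-h_k\le h_{3k}/k\le Ck/n^2$. Inserting this in \eqref{static} bounds $\sup_tw_t^k$. This proves Theorem \ref{main}(1).

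\subsection{Stability and uniqueness for the McKean--Vlasov SDE}
Apply Lemma \ref{key} with $k=1$ to a solution of \eqref{mv}. Lemma \ref{split} and \eqref{subg} give
$$e_t\le C\delta H(\mu_t\mid\rho_t)+C_\delta\W^2(\mu_t,\rho_t),\qquad\tilde e_t\le CH(\mu_t\mid\rho_t).$$
For small $\delta$ and $\eta$ the entropy terms are absorbed, and Gr\"onwall's lemma gives the estimate in Theorem \ref{main}(3).

If $\mu_0=\rho_0$, then $\mu_t=\rho_t$ for all $t$. So $X$ solves the SDE with the Lipschitz coefficients $\bar B$ and $\sqrt{2\bar A}$, which gives uniqueness. Conversely, the strong solution of that SDE has marginals $\rho_t$, by Lemma \ref{key} with $e=\tilde e=0$. It therefore solves \eqref{mv}. \qed

\section{Square Dini interaction}\label{secfixed}

We now prove Theorem \ref{fixed}. Let $\omega$ be the common modulus, and put
$$M(s)=1+\max_{k\le n}\frac{n^2}{k^2}H_s^k.$$
We must bound $M$ uniformly in $n$. Lemma \ref{key} with the reference triple $(1,\lambda I,0)$ shows that $H(P_s^{(n,n)}\mid\Leb)$ is integrable in $s$. Since $\log\rho$ is bounded, it follows that
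\begin{equation}\label{apriori}
M\in L^1(0,T),
\end{equation}
with a norm that may depend on $n$.

\subsection{Gaussian smoothing}
Fix $t\in(0,T]$. For $s<t$ set $r=\sqrt{\lambda(t-s)}$ and $\ell=\omega(r)/r$. By concavity, $\ell\ge c$ and $\omega(Rr)\le(1+R)\omega(r)$ for $R\ge0$. We omit $s$ from the notation where possible.

Let $\xi^1,\dots,\xi^n$ be independent of the particles and of each other, with the standard Gaussian law $\gamma$ on $\R^d$. Put
$$Y^i=X_s^i+r\xi^i,\qquad\Xi^i=(X_s^i,\xi^i),\qquad\Y_k=\sigma(Y^1,\dots,Y^k).$$
Let $p^k$ be the density of $(Y^1,\dots,Y^k)$. The reference law of $\Xi=(X,\xi)$ is $\pi=\rho_s\otimes\gamma$. Let $q$ be the density of $Y=X+r\xi$ under $\pi$. Then $c\le q\le C$, and $|\nabla\log q|\le C\ell$ by the continuity of $\rho_s$. Under $\pi$, the conditional law of $\xi$ given $Y$ lies between $c\gamma$ and $C\gamma$.

Define
$$u^k=\log\frac{p^k}{q^{\otimes k}},\qquad\widehat H^k=H(p^k\mid q^{\otimes k}),\qquad I^k=\E|\nabla_1u^k(Y^1,\dots,Y^k)|^2,$$
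and $\zeta=-\xi/r-\nabla\log q(Y)$. Gaussian integration by parts gives $\E_\pi[\zeta\mid Y]=0$ and
\begin{equation}\label{score}
\E[\zeta^1\mid\Y_k]=\nabla_1u^k,\qquad\text{hence}\qquad\E|\nabla_1u^{k+1}-\nabla_1u^k|^2=I^{k+1}-I^k.
\end{equation}

Put $a^\circ=a-\frac\lambda2I\ge\frac\lambda2I$. Apply It\^o's formula to a smooth function $\phi$ of $(Y^1,\dots,Y^k)$. After taking expectations, the decreasing variance contributes $-\frac\lambda2\Delta\phi$. One Gaussian integration by parts then gives
$$\frac d{ds}\E\phi=\sum_{i\le k}\E[\nabla_i\phi\cdot V^i],\qquad V^i=\frac1{n-1}\sum_{j\ne i}\Big(b(X^i,X^j)+a^\circ(X^i,X^j)\frac{\xi^i}r\Big).$$
We decompose each summand as
$$b(X,X')+a^\circ(X,X')\frac\xi r=-a^\circ(Y,Y')\zeta+\Psi(\Xi,\Xi'),$$
where
$$\Psi(\Xi,\Xi')=b(X,X')+\big(a(X,X')-a(Y,Y')\big)\frac\xi r-a^\circ(Y,Y')\nabla\log q(Y).$$
Then $|\Psi|\le C\ell(1+|\xi|)^2(1+|\xi'|)$. Set
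$$\bar\Psi(\Xi)=\langle\pi,\Psi(\Xi,\cdot)\rangle,\qquad g=\bar\Psi-\E_\pi[\bar\Psi\mid Y],\qquad R=\frac1{n-1}\sum_{j\ge2}\big(\Psi(\Xi^1,\Xi^j)-\bar\Psi(\Xi^1)\big).$$
Note that $|g|\le C\ell(1+|\xi|)^2$.

The density $p^k$ solves a continuity equation with velocity $(\E[V^i\mid\Y_k])_{i\le k}$. The same computation for \eqref{pde} shows that $q$ solves one with velocity $\E_\pi[\bar\Psi\mid Y]$. For $s<t$ both densities are positive, smooth in space and locally Lipschitz in time. So for almost every $s$,
\begin{equation}\label{entder}
\frac1k\frac{d\widehat H^k}{ds}=-\frac1{n-1}\sum_{j\ge2}\E\big[\nabla_1u^k\cdot a^\circ(Y^1,Y^j)\zeta^1\big]+\E\big[\nabla_1u^k\cdot\E[R+g(\Xi^1)\mid\Y_k]\big].
\end{equation}

\subsection{Two error estimates}
We work at a time $s$ with $M(s)<\infty$.

\begin{lemma}\label{errR}
$\E\big|\E[R\mid\Y_k]\big|^2\le C\ell^2M(s)\,k/n^2$.
\end{lemma}

\begin{proof}
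Let $\chi(\Xi,x')=\int\Psi(\Xi,(x',\xi'))\,\gamma(d\xi')-\bar\Psi(\Xi)$. As a function of $x'$ it is $\rho_s$-centered and bounded by $C\ell(1+|\xi|)^2$.

Consider first $2\le j\le k$. Given the particles and $\xi^1$, the variables $\Psi(\Xi^1,\Xi^j)-\bar\Psi(\Xi^1)-\chi(\Xi^1,X^j)$ are independent and centered. Their sum has second moment at most $C\ell^2k$. Lemma \ref{average}, applied for each fixed value of $\xi^1$, gives
$$\E\Big|\sum_{j=2}^k\chi(\Xi^1,X^j)\Big|^2\le C\ell^2k(1+H_s^k).$$
These indices therefore contribute at most $C\ell^2M(s)k/n^2$.

For $j>k$, condition first on $\Xi^1,\dots,\Xi^k$. By \eqref{subg}, \eqref{chain} and the independence of $\xi^1$ from the particles, these indices contribute at most
$$C\ell^2\Big(\frac{n-k}{n-1}\Big)^2(H_s^{k+1}-H_s^k).$$
By convexity, $H_s^{k+1}-H_s^k\le H_s^{2k}/k$ if $k\le n/2$, and $H_s^{k+1}-H_s^k\le H_s^n/(n-k)$ if $n/2<k<n$. Either bound gives the claim.
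\end{proof}

The function $g$ need not be subgaussian. For it we use that $\xi$ is independent of $X$ under both laws.

\begin{lemma}\label{errg}
$\E\big|\E[g(\Xi^1)\mid\Y_k]\big|^2\le C\ell^2H_s^k/k$.
\end{lemma}

\begin{proof}
We first show that if $\nu=f(x)\pi$ is a probability measure, then
\begin{equation}\label{one}
\E_\nu\big|\E_\nu[g\mid Y]\big|^2\le C\ell^2\,\E_\nu H\big(\nu(\cdot\mid Y)\mid\pi(\cdot\mid Y)\big).
\end{equation}
Put $\phi=\sqrt f$, $\bar\phi=\E_\pi[\phi\mid Y]$ and $\bar f=\E_\pi[f\mid Y]\ge\bar\phi^2$. Since $\E_\pi[g\mid Y]=0$,
$$\bar f\,\E_\nu[g\mid Y]=\E_\pi\big[(\phi+\bar\phi)(\phi-\bar\phi)g\mid Y\big].$$
By the Cauchy--Schwarz inequality, the left side of \eqref{one} is at most $4\E_\pi[(\phi-\bar\phi)^2|g|^2]$. Define
$$J_p=\iint(1+|\xi|)^p\,\|\phi(\cdot-r\xi)-\phi(\cdot-r\xi')\|_{L^2(\T^d)}^2\,\gamma(d\xi)\gamma(d\xi').$$
Introduce a second copy of $\xi$, conditionally independent given $Y$. The two-sided bounds on $q$ and on the conditional law of $\xi$ give
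$$\E_\pi[(\phi-\bar\phi)^2|g|^2]\le C\ell^2J_4,\qquad J_0\le C\,\E_\pi(\phi-\bar\phi)^2.$$
By Parseval's identity,
$$J_4\le C\sum_{l\in\mathbb Z^d}\min\{1,r^2|l|^2\}|\hat\phi(l)|^2,\qquad J_0=2\sum_{l\in\mathbb Z^d}\big(1-e^{-4\pi^2r^2|l|^2}\big)|\hat\phi(l)|^2,$$
so $J_4\le CJ_0$. Finally $\E_\pi(\phi-\bar\phi)^2\le\E_\pi(\sqrt f-\sqrt{\bar f})^2$. The last quantity is the $\nu$-average of the squared Hellinger distance between $\nu(\cdot\mid Y)$ and $\pi(\cdot\mid Y)$. This squared distance is at most the relative entropy, which proves \eqref{one}.

Given $Y^2,\dots,Y^k$, the law of $\Xi^1$ has the form $f(x)\pi$. By \eqref{one} and exchangeability,
$$k\,\E\big|\E[g(\Xi^1)\mid\Y_k]\big|^2\le C\ell^2\sum_{i\le k}\E\,H\big(\Law(\Xi^i\mid\Y_k)\mid\pi(\cdot\mid Y^i)\big).$$
By superadditivity and the chain rule, the sum is at most $H_s^k-\widehat H^k\le H_s^k$.
\end{proof}

\subsection{Solving the hierarchy}
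Consider the first sum in \eqref{entder}. By \eqref{score}, we may replace $\zeta^1$ by $\nabla_1u^k$ when $j\le k$. The terms with $j>k$ all equal the term $j=k+1$, in which we may replace $\zeta^1$ by $\nabla_1u^{k+1}$. So this part of \eqref{entder} is at most
$$-\frac\lambda2I^k+C\sqrt{I^k(I^{k+1}-I^k)}\;1_{k<n}.$$
Lemmas \ref{errR} and \ref{errg} and Young's inequality give, for a constant $\Gamma$,
\begin{equation}\label{hier2}
\frac1k\frac{d\widehat H^k}{ds}\le-\frac\lambda4I^k+\Gamma(I^{k+1}-I^k)1_{k<n}+C\ell^2M(s)\frac k{n^2}.
\end{equation}

Because $\Gamma$ multiplies an increment, it does not have to be small. Put $\theta=\Gamma/(\Gamma+\lambda/4)<1$ and fix $k$. Multiply \eqref{hier2} at level $j$ by $\theta^{j-k}$ for $k\le j<n$, and by $\theta^{n-k}/(1-\theta)$ for $j=n$. Now add these inequalities. The coefficient of $I^j$ vanishes for $j>k$ and is negative for $j=k$. The weighted sum of the indices $j$ is at most $Ck$.

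Integrate over $[0,s]$, use $\widehat H_0^j\le H_0^j\le C_0j^2/n^2$, and discard the nonnegative terms $\widehat H_s^j$ with $j>k$. Then let $s\uparrow t$. Lower semicontinuity of entropy gives
\begin{equation}\label{volterra}
M(t)\le C+\int_0^t\mathcal K(t-s)M(s)\,ds,\qquad\mathcal K(\tau)=C\frac{\omega(\sqrt{\lambda\tau})^2}{\tau}.
\end{equation}

By \eqref{dini}, $\mathcal K\in L^1(0,T)$. Choose $K$ so that $\mathcal K_1(\tau)=e^{-K\tau}\mathcal K(\tau)$ has integral at most $\frac12$, and put $M_1(t)=e^{-Kt}M(t)$. Iterating \eqref{volterra} gives $M_1\le2C+\mathcal K_1^{*j}*M_1$ for every $j$. By \eqref{apriori}, the last term tends to zero in $L^1(0,T)$. So $M_1\le2C$ almost everywhere. One more application of \eqref{volterra} bounds $M(t)$ for every $t$, uniformly in $n$. \qed

\section{The limiting equation}\label{secpde}

We prove Proposition \ref{exist}. Mollify $b$ and $\kappa$ in space by an even smooth probability density. The mollified equation has a global positive solution, smooth in space for $t>0$. It suffices to bound these solutions uniformly, since the Arzel\`a--Ascoli theorem then gives a solution of \eqref{pde} with the same bounds.

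We use the Gaussian estimates of \cite{MPZ}. If $\bar A$ is bounded, uniformly elliptic and uniformly H\"older in $x$, and $\bar B$ is bounded, then on bounded time intervals the transition density on $\R^d$ has Gaussian upper and lower bounds. The constants depend only on these data. Applied to periodic coefficients, this gives
\begin{equation}\label{gauss}
c\inf\rho_0\le\rho_t\le C\sup\rho_0.
\end{equation}

\subsection{Convolution kernels}
Write $\kappa$ as a smooth function plus a function of small $L^2$ norm. For every $\epsilon>0$ and $j\ge1$ this gives
\begin{equation}\label{interp}
\|D^j\bar A\|_\infty\le C_j\big(1+\|D^j(\kappa*\rho)\|_\infty\big)\le\epsilon\|D^j\rho\|_2+C_{j,\epsilon}.
\end{equation}
The first inequality follows from the chain rule and interpolation, since $\kappa*\rho$ is bounded. Write the equation as $\partial_t\rho=\nabla\cdot(\bar A\nabla\rho+\rho\,\nabla\cdot\bar A-\bar B\rho)$. The $L^2$ energy estimate is
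\begin{equation}\label{L2}
\frac d{dt}\|\rho\|_2^2+\lambda\|\nabla\rho\|_2^2\le C\big(1+\|D\bar A\|_\infty^2\big)\|\rho\|_2^2.
\end{equation}
As long as $\|\rho\|_2\le R$, \eqref{interp} bounds the right side by $\frac\lambda2\|\nabla\rho\|_2^2+C_R$. Hence $\|\rho\|_2$ stays bounded for a positive time. On any bounded interval where it is bounded, so is $\int\|\nabla\rho\|_2^2\,dt$.

On such an interval, put $E_j=\|\rho\|_{W^{j,2}}^2$. For $j\ge1$, differentiating the equation $j$ times gives
$$\frac d{dt}E_j+\lambda\|D^{j+1}\rho\|_2^2\le C\|D^{j+1}\bar A\|_\infty^2\|\rho\|_2^2+C(1+E_j)^2.$$
The first term on the right is absorbed by \eqref{interp}. If $\int E_j\,dt$ is bounded, Gr\"onwall's lemma bounds $\sup E_j$ and then $\int E_{j+1}\,dt$. By induction all Sobolev norms are bounded. The minimum principle then gives a positive lower bound on $\rho$. This proves local existence, and reduces global existence to a bound on $\|\rho\|_2$.

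In case (a), $\rho\equiv1$ is a solution.

In case (b), put $v=\nabla\log\rho$ and $\mathcal I=\int|v|^2\rho$. Since $\kappa$ is even and $\int v\rho=0$,
\begin{align*}
\frac d{dt}\int\rho\log\rho&=-\frac12\iint\big(v(x)+v(y)\big)\cdot\kappa(x-y)\big(v(x)+v(y)\big)\rho(x)\rho(y)+\int\bar B\cdot v\,\rho\\
&\le-\frac\lambda2\mathcal I+C.
\end{align*}
So $\int_0^T\mathcal I\,dt\le C$. Since $\|D\bar A\|_\infty^2\le C\|\nabla\rho\|_1^2\le C\mathcal I$, inequality \eqref{L2} bounds $\|\rho\|_2$.

In case (c), write $x_0-\Omega=\{\Phi>0\}$, with $\Phi$ smooth and $\Phi^2+|\nabla\Phi|^2\ge c$. The constants can be chosen independent of $x_0$. Let $\mathcal L=\bar A:D^2+\bar B\cdot\nabla$, and let $u(\tau,x)=\tau^{-\epsilon}e^{-\Phi(x)^2/(N\tau)}$ for $0<\tau\le T+1$. For $N$ large and then $\epsilon\le\frac12$ small,
$$\frac{(\partial_\tau-\mathcal L)u}u\ge\frac{\Phi^2}{2N\tau^2}+\frac{2\lambda|\nabla\Phi|^2}{N\tau}-\frac\epsilon\tau-C\ge-C.$$
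For $h\le1$, test the equation with $u(h^2+t-s,\cdot)$. This gives
$$\langle\rho_t,u(h^2,\cdot)\rangle\le C\langle\rho_0,u(h^2+t,\cdot)\rangle\le C(h^2+t)^{1/2-\epsilon}\le C.$$
Hence $\rho_t(\{|\Phi|\le h\})\le Ch^{2\epsilon}$. It follows that $\kappa*\rho_t$ and its mollifications are uniformly H\"older. Now \eqref{gauss} bounds $\|\rho\|_2$.

\subsection{H\"older kernels}
Let $\vartheta\in(0,1)$ be a H\"older exponent for $a$ and $\rho_0$. Then $\bar A$ is uniformly H\"older, so \eqref{gauss} holds. Lift the equation to $\R^d$, and let $\gamma_r$ be the centered Gaussian density with covariance $r^2I$.

Fix $t$, $y$ and $r\le1$. Let $\phi$ solve $\partial_s\phi+\bar A(s,y):D^2\phi=0$ with $\phi_t=(\nabla\gamma_r)(y-\cdot)$. Up to sign, $\phi_s$ is the gradient of a Gaussian density centered at $y$, with covariance comparable to $\sigma_s^2I$, where $\sigma_s^2=r^2+t-s$. Testing the equation with $\phi$ gives
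\begin{align*}
|\nabla(\gamma_r*\rho_t)(y)|&=\Big|\int\phi_0\rho_0+\int_0^t\!\!\int\big[(\bar A(s,x)-\bar A(s,y)):D^2\phi_s+\bar B\cdot\nabla\phi_s\big]\rho_s\,dx\,ds\Big|\\
&\le Cr^{\vartheta-1}+C\int_0^t\big(\sigma_s^{\vartheta-3}+\sigma_s^{-2}\big)ds\le Cr^{\vartheta-1}.
\end{align*}
By the heat kernel characterization of H\"older spaces, $\rho_t$ is bounded in $C^\vartheta$. By \eqref{gauss}, so is $\log\rho_t$. \qed

\section{Lower bounds and counterexamples}\label{secsharp}

We prove Theorem \ref{sharp}. After rescaling space and time, we may take the circle to have length $2\pi$. For angles $\theta^1,\dots,\theta^n$ put $Z_l=\frac1n\sum_je^{il\theta^j}$.

Suppose that the angles solve \eqref{particles} with $A(z)=z$ and kernel $1+\epsilon\cos(x-y)$. It\^o's formula and exchangeability show that $\Theta(t)=\E\cos(\theta_t^1-\theta_t^2)$ satisfies
\begin{equation}\label{ode}
\Theta'=-2\Theta-\frac\epsilon{n-1}\big(1+\E\cos(2\theta^1-2\theta^2)\big)-\epsilon\,\frac{n-2}{n-1}\big(\Theta+\E\cos(2\theta^1-\theta^2-\theta^3)\big).
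\end{equation}

\subsection{The rate}
Take $\epsilon=\frac12$. By Lemma \ref{modes}, $\E|Z_l|^p=O(n^{-p/2})$ for $l=1,2$ and $p=2,3$. Expanding $\E|Z_l|^2$ gives $\E\cos l(\theta^1-\theta^2)=O(1/n)$. Expanding $\E[Z_2\bar Z_1^2]$ then gives $\E\cos(2\theta^1-\theta^2-\theta^3)=O(n^{-3/2})$. Thus
$$\Theta'=-\frac52\Theta-\frac1{2n}+O(n^{-3/2}),\qquad\Theta(0)=0.$$
So $\Theta\le-c/n$ on $[T/2,T]$ for large $n$.

The function $k^{-1/2}|\sum_{j\le k}e^{ix_j}|$ is $1$-Lipschitz. Its $L^2$ norm is $\sqrt{1+(k-1)\Theta}$ under $P_t^{(n,k)}$ and $1$ under the uniform law. Hence $\sqrt{w_t^k}\ge(k-1)|\Theta(t)|/2$. Talagrand's inequality gives the lower bound on $H_t^k$.

\subsection{Necessity of the square Dini condition}
The series $\sum_l\omega(2^{-l})^2$ diverges and has monotone terms, so it diverges along every arithmetic progression. Concatenate long finite progressions with increasing steps. This gives integers $N_j$ with
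$$N_1^{-2}\le T,\qquad N_{j+1}\ge2N_j,\qquad\frac{N_{j+1}}{N_j}\to\infty,\qquad\sum_j\omega(1/N_j)^2=\infty.$$
Put $\epsilon_j=c\,\omega(1/N_j)$ and $J_j=[T-N_j^{-2},\,T-\frac12N_j^{-2})$. Let the kernel be $1+\epsilon_j\cos N_j(x-y)$ for $t\in J_j$, and $1$ at all other times. If $c$ is small, it takes values in $[\frac12,\frac32]$, and it has modulus $\omega$ by concavity. Write $\epsilon(t)=\sum_j\epsilon_j1_{J_j}(t)$.

Fix $n$; the error terms below may depend on it. For $l\in\mathbb Z^n\setminus\{0\}$, It\^o's formula gives
$$|\E e^{il\cdot X_t}|\le\int_0^t|l|^2e^{-|l|^2(t-s)}\epsilon(s)\,ds.$$
If $|l|\ge N_j$, this is at most $\delta_j$ at the start of $J_j$, and at most $\delta_j+\epsilon_j$ throughout $J_j$, where
$$\delta_j=\sum_{i<j}\epsilon_i\,e^{1-N_j^2/(2N_i^2)}\le o(1)\sum_{i<j}2^{i-j}\epsilon_i.$$

Set $\theta=N_jX$ and speed up time by $N_j^2$. The interval $J_j$ now has length $\frac12$. On it, \eqref{ode} reads
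$$\Theta'=-2\Theta-\frac{\epsilon_j}{n-1}+O\big(\epsilon_j(\epsilon_j+\delta_j)\big).$$
During the remaining time, also of length $\frac12$, we have $|\Theta'+2\Theta|\le2\epsilon(\cdot)$. The integral of this error is at most $2\epsilon_j(N_j/N_{j+1})^2$. Therefore
$$\Theta_j:=\E\cos N_j(X_T^1-X_T^2)=-\frac{e^{-1}(1-e^{-1})}{2(n-1)}\,\epsilon_j+o(\epsilon_j)+O(\delta_j).$$
Young's convolution inequality gives $\sum_{j\le J}\delta_j^2=o\big(\sum_{j\le J}\epsilon_j^2\big)$. Hence $\sum_j\Theta_j^2=\infty$.

We have $e^{s\cos x}\le\cosh s+\sinh s\cos x$, and products of distinct functions $\cos N_jx$ have mean zero. So $\sum_{j\le J}\Theta_j\cos N_j(x_1-x_2)$ is $\big(\sum_{j\le J}\Theta_j^2\big)$-subgaussian under the uniform law. By \eqref{subg},
$$H\big(P_T^{(n,2)}\mid\Leb\big)\ge\frac12\sum_{j\le J}\Theta_j^2\longrightarrow\infty.$$

\subsection{Necessity of compactness}
Take $A(z)=e^{-8z}$. Consider first the kernel $\cos(x-y)$, with any exchangeable initial law. The diffusivity of particle $j$ is
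$$1-4\big(e^{-i\theta^j}Z_1+e^{i\theta^j}\bar Z_1\big)+O(|Z_1|^2+1/n).$$
So the drift of $Z_1$ is $3Z_1+4Z_2\bar Z_1+O(|Z_1|^2+1/n)$.

Put $y=|Z_1|^2$ and $D=|Z_1|+|Z_2|+1/n$. The drift of $y$ is $6y+2/n+O(D(y+1/n))$. Its quadratic variation has density at most $8y(1+CD)/n$. The drift of $\log(y+1/n)$ is therefore at least
$$\frac{6y+2/n}{y+1/n}-\frac{4y/n}{(y+1/n)^2}-CD\ge2-CD.$$
The range of $\log(y+1/n)$ has length at most $\log(n+1)$. Hence the average of $\E D$ over any time interval of length at least $\log(n+1)$ is at least $1/C$.

By Pinsker's inequality, $\E|Z_l|^2\le1/n+\sqrt{2H(P_t^{(n,2)}\mid\Leb)}$ for $l=1,2$. So there are $c_1>0$ and $n_0$ such that, for $n\ge n_0$, the average of $H(P_t^{(n,2)}\mid\Leb)$ over such an interval is at least $c_1$.

Now divide $[0,T)$ into consecutive intervals $J_j$ of length $2^{-j}T$, and let $\kappa=\cos N_j(x-y)$ on $J_j$. On this interval $N_jX$ is the preceding system, with time sped up by $N_j^2$. By the data processing inequality,
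$$\int_{J_j}H\big(P_t^{(n,2)}\mid\Leb\big)\,dt\ge c_12^{-j}T\qquad\text{if }n\ge n_0\text{ and }\log(n+1)\le2^{-j}TN_j^2.$$
For large $n$, let $j(n)$ be the largest $j\le n$ with $c_12^{-j}T\ge\varepsilon_n$. Then $j(n)\to\infty$, so each value $j$ is taken by finitely many $n$. Choose the integer $N_j$ large enough for all of them. \qed

\section{Concluding remarks}

The following questions remain open.
\begin{enumerate}
\item For a general measurable convolution kernel, we do not know whether $T^*$ in Proposition \ref{exist} can be finite.
\item Our constants grow with $T$. The example $A(z)=e^{-8z}$, $\kappa=\cos(x-y)$ shows that this cannot be avoided in general. Are the bounds uniform in time when $A(z)=z$, $\kappa$ is even and $b$ is a divergence free convolution kernel?
\item We have assumed that $b$ is bounded and that the state space is the torus. It would be natural to combine measurable interactions in the noise with the $L^p$ drifts of \cite{Han}, and to treat $\R^d$.
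\item Does Theorem \ref{fixed} hold for nonlinear $A$? Does it hold for every measurable kernel that is independent of time? The counterexample in Theorem \ref{sharp}(2) depends on time.
\end{enumerate}

\end{document}
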